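\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\bf Efficient estimation of jump activity from high-frequency observations with microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We determine how accurately the jump activity index $\alpha$ of a process with a Brownian component can be estimated from $n$ high-frequency observations corrupted by additive noise. We first prove the LAMN Property for the jump parameters of an elliptic stochastic equation, possibly with unobserved coordinates, driven by a Brownian Motion and a symmetric locally stable L\'evy process. When the jump scale is unknown, the optimal rate for $\alpha$ is $\ln(n)^{\alpha/4}/n^{\alpha/8}$. The information is that of the jumps exceeding an explicit threshold, which depends on the noise only through its Fisher information. We then construct an estimator of $\alpha$ that attains the semiparametric bound, constant included, for every $\alpha\in(0,2)$. It applies to It\^o semimartingales and requires no knowledge of the volatility, the jump scale or the law of the noise.

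\medskip\noindent
\textbf{MSC 2020}. 60G51; 60G52; 62F12; 62G20; 62M05.

\noindent
\textbf{Key words}: Blumenthal--Getoor index; coupling; LAMN property; microstructure noise; semiparametric efficiency.

\section{Introduction}

The activity index $\alpha$ of a jump process describes how fast its small jumps accumulate. In the presence of a Brownian component these jumps can only be seen at very high sampling frequencies, and at such frequencies financial data are dominated by microstructure noise. The relevant observation scheme is therefore
\begin{equation}\label{E:obs}
Y_i=X_{i/n}+\varepsilon_i,\qquad 1\le i\le n,
\end{equation}
with errors $\varepsilon_i$ that do not shrink with $n$. The subject of this paper is the efficient estimation of $\alpha$ from $Y=(Y_1,\dots,Y_n)$.

Efficiency is understood through the Local Asymptotic Mixed Normality (LAMN) Property. A family of local alternatives $(\PP_{n,h})$ has this property if
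$$
\ln\frac{d\PP_{n,h}}{d\PP_{n,0}}=h^T\Delta_n-\frac12h^TI_nh+o_{\PP_{n,0}}(1),
$$
where $(\Delta_n,I_n)$ are functions of the data that converge in law to $(I^{1/2}\NN,I)$, with $I$ positive definite and $\NN$ an independent standard Gaussian vector. The convolution and minimax theorems then show that $I^{-1/2}\NN$ is the best possible limit for the normalized error of an estimator (Jeganathan \cite{Jeg82,Jeg83}).

Without noise, the problem goes back to A\"it-Sahalia and Jacod, who proposed an estimator in \cite{AJ09} and studied the Fisher information of L\'evy models in \cite{AJ08,AJ12}. Bull \cite{Bull} reached the rate $n^{-\alpha/4+\epsilon}$ for semimartingales, and Mies \cite{Mies} the rate $(\ln(n)/n)^{\alpha/4}$ for L\'evy processes. Bayraktar and Cl\'ement \cite{BC} showed that the latter is optimal. They proved the LAN Property for the sum of a Brownian Motion and a stable process, with a non-diagonal rate matrix as in Brouste and Masuda \cite{BM}, and they attained the same rate for stochastic equations by quasi-likelihood.

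With noise, efficiency bounds are available for the volatility (Gloter and Jacod \cite{GJ}, Rei{\ss} \cite{Reiss}). For the jump activity, estimators based on pre-averaging were studied by Jing, Kong and Liu \cite{JKL} and, under more general assumptions on the noise than ours, by Jacod and Todorov \cite{JT}. Since pre-averaging leaves about $\sqrt n$ effective observations, one expects the exponent $\alpha/8$. However, we know of no lower bound beyond those inherited from the noiseless model, and the exact rate and the optimal variance have not been identified. The method of \cite{AJ12,BC} rests on an expansion of the density of one increment. It does not apply to \eqref{E:obs}, which is a non-Gaussian hidden Markov model even when $X$ is a L\'evy process.

In this paper, we solve the problem for symmetric locally stable jumps and i.i.d.\ noise. Let $\sigma_t$ be the volatility of $X$, $c_t$ its jump scale and $J$ the Fisher information for location of the noise. We show that the data carry the same information on the jump parameters as the jumps of $X$ whose size exceeds
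\begin{equation}\label{E:thr}
\Big(\frac{(2-\alpha)\,\sigma_t\ln(n)}{\sqrt{nJ}}\Big)^{1/2}.
\end{equation}
This gives the LAMN Property for stochastic equations, including stochastic volatility models with leverage (Theorems \ref{Th:LAMN} and \ref{Th:LF}). When the jump scale is unknown, the optimal rate for $\alpha$ and the efficient information are
\begin{equation}\label{E:main}
r_n=\frac{\ln(n)^{\alpha/4}}{n^{\alpha/8}},\qquad
I_*=\frac{2c_\alpha J^{\alpha/4}}{\alpha^3(2-\alpha)^{\alpha/2}}\int_0^1\frac{c_t^\alpha}{\sigma_t^{\alpha/2}}\,dt,
\qquad c_\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}.
\end{equation}
We next construct a single estimator such that $r_n^{-1}(\hat\alpha_n-\alpha)$ converges stably to $I_*^{-1/2}\NN$, for all $\alpha\in(0,2)$ and without any model for $\sigma$, $c$ or the noise (Theorem \ref{Th:est}).

The lower bound uses no transition density. We hide a jump below \eqref{E:thr} by shifting the Brownian Motion and the noise together, and the cheapest such shift produces the constant in \eqref{E:thr}. The tool is coupling by change of measure, as in Wang \cite{Wang} and Hairer, Mattingly and Scheutzow \cite{HMS}. The passage from a larger experiment to the observed one follows Le Cam and Yang \cite{LY}, and related thresholds occur in the detection of sparse signals in correlated noise (Hall and Jin \cite{HJ}). The estimator imitates Hill's estimator \cite{Hill} applied to the jumps above \eqref{E:thr}. It combines pre-averaging \cite{JLMPV} with exponential weights \cite{JM}, an estimated score function as in Stone \cite{Stone}, and local empirical characteristic functions as in \cite{JT}. As in \cite{Bull}, bias terms of arbitrarily high order must be removed, and we have to do so without changing the variance.

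Section \ref{S:LAMN} contains the LAMN Property and Section \ref{S:est} the estimator. The coupling inequalities and the expansions on which they rely are stated in Section \ref{S:tech}. The proofs are in Section \ref{S:proof}.

\medskip
We write $C$ for constants whose value may vary, $\Rightarrow$ for convergence in law and $\overset{\mathcal L_s}{\Longrightarrow}$ for stable convergence. The letter $\NN$ denotes a standard Gaussian variable or vector independent of everything else. The function $s_\alpha(x)=c_\alpha|x|^{-1-\alpha}$ is the L\'evy density of the stable process $S=S^\alpha$ with $\E e^{izS_1}=e^{-|z|^\alpha}$, and $\langle F\rangle_\alpha=\int F(x)s_\alpha(x)dx$. We set
$$
\ell_n=n^{-1/2},\qquad u_n=\sqrt{\ell_n\ln(n)},\qquad r_n=u_n^{\alpha/2},\qquad
\lambda_n=\ell_n/r_n^2=n^{-(2-\alpha)/4}\ln(n)^{-\alpha/2}.
$$
Thus $\lambda_n$ is the order of the probability of a jump larger than $u_n$ during a time $\ell_n$.

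\section{LAMN Property for a stochastic equation observed with noise}\label{S:LAMN}

On a filtered space $(\Omega,\F,(\F_t),\PP)$, let $Z$ solve the equation in $\R^d$
\begin{equation}\label{E:SDE}
Z_t=z_0+\int_0^tb(Z_s)ds+\int_0^ta(Z_s)dB_s+\int_0^tc(Z_{s-})dL^\alpha_s,
\end{equation}
where $B$ is a $d$-dimensional Brownian Motion and $L^\alpha$ is a real L\'evy process. We observe \eqref{E:obs}, where $X=Z^1$ is the first coordinate. For $d=1$ this is the equation considered in \cite{BC}. For $d>1$ the other coordinates are latent factors.

\medskip\noindent
{\bf H1 (Regularity)} The functions $a,b,c$ are bounded and Lipschitz, the matrix $a(z)$ has a bounded inverse, and the first coordinate $c^1$ of $c$ satisfies $\inf c^1>0$.

\medskip\noindent
{\bf H2 (L\'evy measure)} $L^\alpha$ is a symmetric pure-jump L\'evy process with L\'evy density $\tau s_\alpha$, where $\alpha\in(0,2)$ and $\tau\ge0$ is bounded and even, with $\tau(x)=1+O(|x|)$ near $0$.

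\medskip\noindent
{\bf H3 (Noise)} (a) The $\varepsilon_i$ are i.i.d., independent of $\F$ and centered, with $\E\varepsilon_1^4<\infty$. They have an absolutely continuous density $q$ with $J=\int(q'/q)^2q<\infty$.

(b) For some $p>2$, $\int|q'/q|^pq<\infty$.

\medskip
Gaussian, Laplace and logistic errors, for instance, satisfy {\bf H3}. Let $\sigma(z)$ be the norm of the first row $a^1(z)$ of $a(z)$, and set
$$
\omega=\Big(\frac{(2-\alpha)\sigma}{\sqrt J}\Big)^{1/2},\qquad
\kappa_0=\frac{2c_\alpha}{\alpha}\Big(\frac{c^1}{\omega}\Big)^\alpha,\qquad
\kappa_1=\ln\frac{c^1}{\omega}+\frac{\partial_\alpha c_\alpha}{c_\alpha}-\frac1\alpha .
$$
We write $\sigma_t=\sigma(Z_t)$, $c_t=c^1(Z_t)$ and $\omega_t=\omega(Z_t)$. The threshold \eqref{E:thr} is $u_n\omega_t$, and $I_*=\alpha^{-2}\int_0^1\kappa_0(Z_t)dt$.

The scores are built from the functions
$$
F_0(x)={\bf 1}_{|x|>1},\qquad F_1(x)={\bf 1}_{|x|>1}\ln|x|,\qquad F_*=F_0/\alpha-F_1,
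$$
which satisfy $\langle F_0\rangle_\alpha=\alpha\langle F_1\rangle_\alpha=\alpha^2\langle F_*^2\rangle_\alpha=2c_\alpha/\alpha$ and $\langle F_0F_*\rangle_\alpha=0$. Let $\tilde N$ be the compensated jump measure of $L^\alpha$. For a bounded adapted c\`adl\`ag process $w$ and a linear combination $F$ of $F_0$ and $F_1$, we set
\begin{equation}\label{E:M}
M_n(w,F)=r_n\int_0^1\!\!\int w_{t-}\,F\Big(\frac{c_{t-}x}{u_n\omega_{t-}}\Big)\tilde N(dt,dx).
\end{equation}

\begin{prop}\label{P:CLT}
Assume {\bf H2}, and let $(c_t)$ and $(\omega_t)$ be any positive adapted c\`adl\`ag processes that are bounded and bounded away from $0$. Every finite family of variables $M_n(w,F)$ converges stably to an $\F$-conditionally centered Gaussian family. The conditional covariance of the limits of $M_n(w,F)$ and $M_n(\bar w,\bar F)$ is $\langle F\bar F\rangle_\alpha\int_0^1w_t\bar w_t(c_t/\omega_t)^\alpha dt$.
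\end{prop}

We now introduce the local alternatives. Let $h_n\to h$ in $\R$. Let $g_n:\R^d\to\R$ have uniformly bounded Lipschitz constants and converge uniformly to a bounded function $g$. We denote by $\PP_n$ the model in which $(\alpha,c)$ is replaced by $(\alpha_n,\delta_nc)$, with
\begin{equation}\label{E:alt}
\alpha_n=\alpha+r_nh_n,\qquad \delta_n(z)=\exp\Big(\frac{r_n}{\alpha}\big[g_n(z)+h_n\ln u_n\big]\Big).
\end{equation}
The next proposition is the main step. It says that the jumps below the threshold carry no information.

\begin{prop}\label{P:dom}
Assume {\bf H1}, {\bf H2} and {\bf H3}. There exist $\F$-measurable variables $\Lambda_n>0$ with $\E\Lambda_n=1$ such that
\begin{equation}\label{E:TV}
\sup_{|\phi|\le1}\big|\E_{\PP_n}\phi(Y)-\E(\Lambda_n\phi(Y))\big|\to0
\end{equation}
and
\begin{equation}\label{E:Lambda}
\ln\Lambda_n=M_n\big((g+h\kappa_1)(Z),F_0\big)+hM_n(1,F_*)-\frac12\int_0^1\Big(\kappa_0\Big[(g+h\kappa_1)^2+\frac{h^2}{\alpha^2}\Big]\Big)(Z_t)dt+o_\PP(1).
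\end{equation}
\end{prop}

We deduce two LAMN results, in which likelihood ratios are those of the laws of $Y$. The first one concerns the parametrization of \cite{BC}.

\begin{thm}\label{Th:LAMN}
Assume {\bf H1}, {\bf H2} and {\bf H3}. Let $c=\delta\bar c$, where $\delta>0$ and $\bar c^1(z)$ depends only on $z^1$. The LAMN Property holds for $(\delta,\alpha)$, with rate matrix and information
$$
\frac{\ln(n)^{\alpha/4}}{n^{\alpha/8}}\begin{pmatrix}1&-\frac{\delta}{4\alpha}[\ln(n)-2\ln(\ln n)]\\0&1\end{pmatrix},
\qquad
I=\int_0^1\kappa_0(Z_t)\begin{pmatrix}\frac{\alpha^2}{\delta^2}&\frac\alpha\delta\kappa_1(Z_t)\\[2pt]\frac\alpha\delta\kappa_1(Z_t)&\kappa_1(Z_t)^2+\frac1{\alpha^2}\end{pmatrix}dt .
$$
In particular, the LAN Property holds for $X=\sigma B+\delta S^\alpha$ observed with noise.
\end{thm}

If the function $c$ is unknown, then $g$ is a nuisance parameter, and \eqref{E:Lambda} shows that the least favourable choice is $g=-h\kappa_1$. We denote by $\PP_{n,h}$ the alternative \eqref{E:alt} with $h_n=h$ and $g_n=-h\kappa_1$.

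\begin{thm}\label{Th:LF}
Assume {\bf H1}, {\bf H2} and {\bf H3}. The family $(\PP_{n,h})$ has the LAMN Property. More precisely, if $h_n\to h$,
$$
\ln\frac{d\PP_{n,h_n}}{d\PP}(Y)=hM_n(1,F_*)-\frac{h^2}{2}I_*+o_\PP(1).
$$
\end{thm}

\begin{proof}[Proof of Theorems \ref{Th:LAMN} and \ref{Th:LF}]
In Theorem \ref{Th:LAMN}, the local parameter $(h_1,h_2)$ corresponds to \eqref{E:alt} with $h_n=h_2$ and the constant $g_n=\alpha h_1/\delta+O(r_n\ln(n)^2)$. In both theorems, \eqref{E:Lambda} is thus the announced expansion, and Proposition \ref{P:CLT} gives its limit.

We check that each term of the expansion is a function of $Y$ up to $o_\PP(1)$, using the statistics of Proposition \ref{P:rec} below. Since $C_k^0=\alpha C_k^1$, this follows from \eqref{E:rec1} for $M_n(1,F_*)$, and from \eqref{E:rec2} for $I_*$. In Theorem \ref{Th:LAMN}, $\kappa_1(Z_t)$ is a bounded continuous function of $(X_t,\omega_t)$, so \eqref{E:rec2} also recovers $I$. It remains to recover $M_n(w,F_0)$ for $w=1$ and $w=\kappa_1(Z)$. For this we replace $c_{t_k}$ by $\delta\bar c^1(\bar Y_{nt_k})$ in $C_k^0$. We have $\E(|\bar Y_{nt_k}-X_{t_k}|\wedge1)\le n^{-1/4+o(1)}$ and $\hat u_k\ge n^{-1/4+o(1)}$, so this changes \eqref{E:rec1} by $O_\PP(n^{\alpha/8-1/4+o(1)})=o_\PP(1)$.

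Hence $\Lambda_n-\hat\Lambda_n\to0$ in probability for some functions $\hat\Lambda_n\ge0$ of $Y$. The limit in law of $\Lambda_n$ is positive with mean one, so $(\Lambda_n)$ is uniformly integrable. For every $R>0$,
$$
\E|\E(\Lambda_n|Y)-\Lambda_n|\le2\E|\Lambda_n-\hat\Lambda_n\wedge R|\le2\E(\Lambda_n-R)_++o(1),
$$
so the left-hand side tends to $0$. By \eqref{E:TV}, the likelihood ratio of $Y$ differs from $\E(\Lambda_n|Y)$ by $o(1)$ in $L^1$. Its logarithm is therefore $\ln\Lambda_n+o_\PP(1)$.
\end{proof}

\begin{rem}
In Theorem \ref{Th:LAMN}, if $\delta$ is known, the LAMN Property holds for $\alpha$ with rate $r_n/\ln(n)$ and information $\frac1{16}\int_0^1\kappa_0(Z_t)dt$. This is the case $h_n=h'/\ln(n)$, $g_n=-h_n\ln u_n\to h'/4$ of \eqref{E:alt}.
\end{rem}

The minimax theorem for LAMN families \cite{Jeg83} turns Theorem \ref{Th:LF} into the following bound.

\begin{coro}\label{C:minimax}
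Assume {\bf H1}, {\bf H2} and {\bf H3}. Let $l\ge0$ be bounded, continuous, even and non-decreasing on $[0,\infty)$. For all estimators $\check\alpha_n=\check\alpha_n(Y)$,
\begin{equation}\label{E:minimax}
\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|h|\le R}\E_{\PP_{n,h}}\,l\big(r_n^{-1}(\check\alpha_n-\alpha-r_nh)\big)\ge\E\,l\big(I_*^{-1/2}\NN\big).
\end{equation}
\end{coro}

\section{Efficient estimation for an It\^o semimartingale}\label{S:est}

We now drop the Markov structure and assume that
\begin{equation}\label{E:semi}
X_t=X_0+\int_0^tb_sds+\int_0^t\sigma_sdW_s+\int_0^tc_{s-}dL_s^\alpha+X_t',
\end{equation}
where $W$ is a Brownian Motion and $L^\alpha$ satisfies {\bf H2}, both relative to $(\F_t)$.

\medskip\noindent
{\bf H4 (Coefficients)} The process $b$ is progressively measurable and bounded. The processes $\sigma$ and $c$ are positive, adapted, c\`adl\`ag, bounded and bounded away from $0$, and
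$$
\E\big(|\sigma_t-\sigma_s|^2+|c_t-c_s|^2\,\big|\,\F_s\big)\le C(t-s),\qquad s\le t .
$$
The adapted process $X'$ is the sum of its jumps, and their compensator $\nu'_t(dx)dt$ satisfies $\int(|x|^{\alpha'}\wedge1)\nu_t'(dx)\le C$ for some $\alpha'<\alpha/2$.

\medskip
No independence is required between the coefficients, $X'$ and the driving processes. Under {\bf H1} and {\bf H2}, the first coordinate of \eqref{E:SDE} satisfies {\bf H4}. We define $\omega_t$, $I_*$ and $M_n(w,F)$ from $(\sigma_t,c_t)$ as before.

\subsection{Construction of the estimator}

The construction depends on an integer $j\ge2$, which will tend slowly to infinity. We set
$$
e_n=\ln(n)^{1/4},\quad m=\lceil n^{1/(50j)}\rceil,\quad n_0=\lceil n/\ln(n)\rceil,\quad n_1=(j+2)^2\lceil\sqrt n\rceil,\quad n_2=\lceil\sqrt n/e_n\rceil .
$$
Let $K$ be the continuous even function equal to $e^{-|t|}$ for $|t|\le j$, to $0$ for $|t|\ge j+1$, and affine in between. We fix a smooth even function $f_1$ with values in $[0,1/2]$ and $|xf_1'(x)|\le4j$, which equals $1/2$ for $1+1/j\le|x|\le j$ and vanishes unless $1<|x|<2j$. We set
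$$
f_0(x)=xf_1'(x),\qquad F_l^j(x)=\int f_l(xK(t))dt,\quad l=0,1 .
$$
By scaling and integration by parts, for all $\beta\in(0,2)$,
\begin{equation}\label{E:ratio}
\langle F_l^j\rangle_\beta=\langle f_l\rangle_\beta\int K^\beta,\qquad \langle f_0\rangle_\beta=\beta\langle f_1\rangle_\beta>0 .
\end{equation}
For $|x|<e^j$ we have $F_0^j(x)=2f_1(x)$ and $F_1^j(x)=2\int_0^{|x|}f_1(y)dy/y$, and $|F^j_l|\le Cj^2$ everywhere. Hence $F_l^j\to F_l$ in $L^1(s_\alpha)$ and in $L^2(s_\alpha)$ as $j\to\infty$.

Finally, let $\psi_1(x)=x$, and let $(\psi_l)_{l\ge2}$ be a sequence in $\mathcal C_c^\infty(\R)$ that is dense in $\mathcal C_c(\R)$ for the uniform norm.

\paragraph*{Training.} We cut the first $n_0$ observations into groups of size $2\lceil\sqrt n\rceil$. Let $N_0$ be the number of groups in which the means of the two halves differ by more than $n^{-1/8}$, and set
$$
\tilde\alpha=\frac{8\ln(1+N_0)}{\ln(n)}\wedge2,\qquad A_n^2=\Big(1-\frac{\tilde\alpha}2+\frac1j\Big)\ln(n).
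$$
Let $\hat m_l$ be the mean of $\psi_l'(Y_i-\bar Y)$ over $i\le\lceil\sqrt n\rceil$, where $\bar Y$ is the mean of the same observations. A \emph{candidate} is a pair $(\psi,\theta)$, where $\psi=\psi_l/\hat m_l$ for some $l\le j$ with $\hat m_l\ge1/j$, and $\theta\in\{1/j,2/j,\dots,j\}$. The index $l=1$ is always allowed.

\paragraph*{Nonlinear pre-averaging.} Let $\bar Y_l$ be the mean of $Y_{l-n_2},\dots,Y_{l-1}$. For a candidate $(\psi,\theta)$, we set
$$
\tilde Y_l=\bar Y_l+\psi(Y_l-\bar Y_l),\qquad K_l=K\Big(\frac l{\theta\sqrt n}\Big),\qquad T_i=\sum_lK_{l-i}(\tilde Y_l-\tilde Y_{l-1}).
$$
The variable $T_i$ only involves indices in $(i-n_1,i+n_1]$, which we call the window of $i$.

\paragraph*{Thresholds.} We cut the indices larger than $n_0$ into blocks of $m^2$ consecutive disjoint windows, and discard the last incomplete block. A block has duration $H=2n_1m^2/n$. In block $k$, let $T^{(1)},T^{(2)},\dots$ be the variables attached to these windows, $t_k$ the time at which the $m$-th window ends, and $t_k'$ the time at which the block ends. For each candidate we compute
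$$
\hat v=-2\ell_n\ln\Big(\frac1m\sum_{i=1}^m\cos\big(T^{(i)}/\sqrt{\ell_n}\big)\Big),
$$
with $\ln x=-\infty$ for $x\le0$, and we project it on $[\ell_n/\ln(n),\ell_n\ln(n)]$. In the rest of the block we use the first candidate that minimizes $\hat v$. We denote its bandwidth by $\theta_k$ and the minimum by $\hat v_k$. The threshold is $\hat u_k=A_n\sqrt{\hat v_k}$.

\paragraph*{Bias correction.} Let $f=f_l$, and let $\beta\in\mathcal B=[\frac1{2j},2-\frac1{2j}]$ be a trial value of $\alpha$. For $x,y\ge0$, we set
$$
\Phi(x,y)=\E f\big(\sqrt x\,\NN+y^{1/\beta}S_1^\beta\big)=\frac1{2\pi}\int\hat f(t)e^{-xt^2/2-y|t|^\beta}dt .
$$
The Fourier transform $\hat f$ is a Schwartz function, so $\Phi$ is smooth in $(x,y,\beta)$ up to the boundary, with bounded derivatives. Moreover $\partial_y\Phi(0,0)=\langle f\rangle_\beta>0$. The functions
$$
\rho(x,y)=\frac{\langle f\rangle_\beta}{\int_0^1\partial_y\Phi(x,ty)dt},\qquad\pi(x,y)=\rho(x,y)\Phi(x,0)
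$$
are therefore smooth near the origin, and satisfy $\rho(0,0)=1$ and
\begin{equation}\label{E:debias}
\rho(x,y)\Phi(x,y)-\pi(x,y)=y\langle f\rangle_\beta .
\end{equation}
We extend $\rho$ smoothly to small $y<0$; nothing depends on the extension. Near $(A_n^{-2},0)$ we use the coordinates
\begin{equation}\label{E:mu}
\mu_\iota=\exp\big(-\iota^2(A_n^2x-1)/2-\iota^\beta A_n^\beta y\big)-1,\qquad\iota=1,2,
\end{equation}
which is possible because $2^\beta\ne4$. For $n$ large, take the Taylor polynomials of degree $50j$ of $\rho$ and $\pi$ at $\mu=0$. In them, replace each monomial $\mu_{\iota_1}\cdots\mu_{\iota_r}$, with $\iota_1\le\dots\le\iota_r$, by
$$
\prod_{i=1}^r\Big(e^{\iota_i^2/2}\cos\big(\iota_iT^{(m+i)}/\sqrt{\hat v_k}\big)-1\Big).
$$
This defines $\hat\rho_k^l(\beta)$ and $\hat\pi_k^l(\beta)$. Let $I_k$ be the set of all $i$ whose window lies in block $k$, after its first $m+50j$ windows. We set
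\begin{equation}\label{E:G}
G_k^l(\beta)=\frac H{\theta_k\ell_n}\Big(\frac{\hat\rho_k^l(\beta)}{|I_k|}\sum_{i\in I_k}f_l(T_i/\hat u_k)-\hat\pi_k^l(\beta)\Big).
\end{equation}

\subsection{Asymptotic properties}

The statistic $G_k^l(\alpha)$ behaves like the sum of $F_l(\Delta X_t/\hat u_k)$ over block $k$. Its centering is $C_k^l=H(c_{t_k}/\hat u_k)^\alpha\langle F_l^j\rangle_\alpha$, and $C_k^0=\alpha C_k^1$ by \eqref{E:ratio}.

\begin{prop}\label{P:rec}
There is a deterministic sequence $j=j_n\to\infty$, with $j_n=O(\ln\ln n)$, for which the following holds in every model satisfying {\bf H2}, {\bf H3}(a) and {\bf H4}. Let $w$ be a bounded continuous function on $\R^2$, $w_t=w(X_t,\omega_t)$ and $\hat w_k=w(\bar Y_{nt_k},\hat u_k/u_n)$. Then, for $l=0,1$,
\begin{align}
r_n\sum_k\hat w_k\big(G_k^l(\alpha)-C_k^l\big)&=M_n(w,F_l)+o_\PP(1),\label{E:rec1}\\
r_n^2\sum_k\hat w_kG_k^l(\alpha)&=\langle F_l\rangle_\alpha\int_0^1w_t(c_t/\omega_t)^\alpha dt+o_\PP(1),\label{E:rec2}\\
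r_n^2\sum_k\sup_{\beta\in\mathcal B}|\partial_\beta G_k^l(\beta)|&=o_\PP(1).\label{E:rec3}
\end{align}
\end{prop}

With $j=j_n$, we define $\hat\alpha_n$ as the smallest zero in $\mathcal B$ of
$$
\Psi_n(\beta)=\sum_k\big(G_k^0(\beta)-\beta G_k^1(\beta)\big),
$$
and set $\hat\alpha_n=1$ if there is none. The number of jumps above the threshold is estimated by $\hat N_n=|\sum_kG_k^0(\hat\alpha_n)|$.

\begin{thm}\label{Th:est}
Assume {\bf H2}, {\bf H3}(a) and {\bf H4}. With $r_n$ and $I_*$ given by \eqref{E:main},
$$
r_n^{-1}(\hat\alpha_n-\alpha)=I_*^{-1}M_n(1,F_*)+o_\PP(1)\overset{\mathcal L_s}{\Longrightarrow}I_*^{-1/2}\NN,
\qquad
\sqrt{\hat N_n}\;\frac{\hat\alpha_n-\alpha}{\hat\alpha_n}\Rightarrow\NN .
$$
In every model \eqref{E:SDE} satisfying {\bf H1}, {\bf H2} and {\bf H3}, the estimator is regular along $(\PP_{n,h})$ and achieves equality in \eqref{E:minimax}.
\end{thm}

\begin{rem}
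The bound \eqref{E:minimax} holds when $a$, $b$, $\tau$ and $q$ are known, and the estimator uses none of them. Not knowing them therefore costs nothing asymptotically. If only $\psi_1$ is used, which is ordinary linear pre-averaging, the same proof gives the central limit theorem with $1/\Var(\varepsilon_1)$ in place of $J$. The variance is then multiplied by $(J\Var\varepsilon_1)^{\alpha/4}$, which exceeds $1$ unless the noise is Gaussian.
\end{rem}

\begin{rem}
By localization (\cite{JP}, Section 4.4.1), the two convergences in Theorem \ref{Th:est} remain true when {\bf H4} holds only locally. This covers It\^o semimartingales $\sigma$ and $c$ with locally bounded characteristics that are positive together with their left limits. We do not treat asymmetric leading jumps or dependent noise. The sequence $j_n$ comes from a diagonal argument, and we make no claim about finite samples.
\end{rem}

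\section{Coupling inequalities and expansions for pre-averaged increments}\label{S:tech}

\subsection{Perturbations hidden by the noise}

We assume {\bf H1} and {\bf H3}, and consider \eqref{E:SDE} driven by a symmetric pure-jump L\'evy process $L$ with $\E L_1^2<\infty$. Both lemmas are uniform in the starting point and in $(a,b,c,L)$, given the bounds in {\bf H1} and a bound on $\E L_1^2$.

\begin{lem}\label{L:mart}
Add to the right-hand side of \eqref{E:SDE} a martingale $M$ with $M_0=0$ and $\E|M_t-M_s|^2\le\gamma_n(t-s)$. If $\gamma_n=o(\ell_n)$, the law of $Y$ changes by $o(1)$ in total variation.
\end{lem}

The second lemma identifies the threshold. Let $D=\lceil\sqrt n\,e^{\sqrt{\ln n}}\rceil/n$ and $\mathcal O=(Y_1,\dots,Y_{nD},Z_D)$. Given $Z_0=z$, let $P^\circ$ be the law of $\mathcal O$ when the equation is driven by $L$, and $P^{t,x}$ its law when it is driven by $L+x{\bf 1}_{[t,\infty)}$.

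\begin{lem}\label{L:hide}
For every $\epsilon\in(0,1)$ there exist $R,\gamma>0$ such that, for $n$ large,
$$
P^{t,x}\phi\le n^{(2-\alpha)/4-\gamma}\,P^\circ\phi+n^{-\gamma}
$$
whenever $0\le\phi\le1$, $R\ell_n\le t\le D-R\ell_n$ and $|x|\,c^1(z)\le(1-\epsilon)u_n\omega(z)$.
\end{lem}

\subsection{Pre-averaged increments}\label{Ss:pre}

Here $j$ is fixed. Let $\mathcal C_j$ be the class of models \eqref{E:semi} satisfying {\bf H3}(a) and {\bf H4} in which:
\begin{itemize}
\item $L^\alpha=S$ is stable, $\alpha\in[1/j,2-1/j]$ and $\alpha'=\alpha/2-1/(4j)$;
\item $|b|$, $\sigma^{\pm1}$, $c^{\pm1}$, $\E\varepsilon_1^4$, $J$ and the constants in {\bf H4} are at most $j$.
\end{itemize}
These classes increase with $j$. In this subsection and in its proofs, all bounds $C$, $O(\cdot)$ and $o(\cdot)$ are deterministic and uniform over $\mathcal C_j$, and may depend on $j$. We shall use
\begin{equation}\label{E:sizes}
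H\asymp m^2\ell_n,\qquad m^4(r_n+\lambda_n)\to0,\qquad\lambda_nr_n=\ell_nu_n^{-\alpha/2}=\sqrt{\lambda_n\ell_n}.
\end{equation}
Let $\G_t=\F_t\vee\sigma(\varepsilon_i:i\le nt)$ and $\E_t=\E(\cdot|\G_t)$. The training succeeds on the event
$$
\T=\big\{|\tilde\alpha-\alpha|\le1/j\big\}\cap\Big\{\max_{l\le j}|\hat m_l-\E\psi_l'(\varepsilon_1)|\le\sqrt{e_n\ell_n}\Big\}\in\G_{n_0/n}.
$$

\begin{lem}\label{L:train}
We have $\PP(\T)=1-o(1)$.
\end{lem}

In the sequel $\varepsilon$ is an independent copy of $\varepsilon_1$, and moments of $\psi(\varepsilon)$ are taken with $\psi$ fixed. For a candidate, we set
$$
V(\sigma)=\frac{\sigma^2}n\sum_lK_l^2+\Var\psi(\varepsilon)\sum_l(K_{l+1}-K_l)^2,\qquad\Sigma(c)=\frac{c^\alpha}n\sum_lK_l^\alpha .
$$
Riemann approximation gives
\begin{equation}\label{E:Riem}
\frac{V(\sigma)}{\ell_n}=\sigma^2\theta\int K^2+\frac{\Var\psi(\varepsilon)}\theta\int K'^2+o(1),\qquad\frac{\Sigma(c)}{\ell_n}=c^\alpha\theta\int K^\alpha+O(\ell_n).
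\end{equation}
On $\T$ we have $A_n^2\ge(1-\alpha/2+1/(2j))\ln(n)$. Hence there is $\epsilon_j>0$ such that the Gaussian tail at this level satisfies
\begin{equation}\label{E:tail}
\PP\big(|\NN|>(1-3\epsilon_j)A_n\,\big|\,A_n\big)=o(\lambda_n).
\end{equation}

\begin{lem}\label{L:win}
Let $s=(i-n_1)/n\ge n_0/n$, and let the candidate and the variables $\xi,v,c'$ be $\G_s$-measurable. The following holds on $\T$.

(i) If $|\xi|\le C\ell_n^{-1/2}$, then $\E_s\cos(\xi T_i)=\exp(-V(\sigma_s)\xi^2/2-\Sigma(c_s)|\xi|^\alpha)+O(u_n)$.

(ii) Suppose that $|V(\sigma_s)/v-1|+|c'-c_s|\le Cm^{-1/4}$. Let $u=A_n\sqrt v$, $f\in\{f_0,f_1\}$ and $\Pi_i=\sum_tf(K_{\lceil nt\rceil-i}\,c'\Delta S_t/u)$. Then, with $\beta=\alpha$ in $\Phi$,
\begin{gather}
\E_sf(T_i/u)=\Phi\big(V(\sigma_s)/u^2,\Sigma(c_s)/u^\alpha\big)+o(\lambda_nr_n),\label{E:win1}\\
\E_s|f(T_i/u)|\le C\lambda_n,\qquad\E_s\big(f(T_i/u)-\Pi_i\big)^2=o(\lambda_n).\label{E:win2}
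\end{gather}
\end{lem}

Let $\Omega_k\in\G_{t_k}$ be the event that $\T$ occurs and that, in block $k$, $|V(\sigma_{t_k})/\hat v-1|\le m^{-1/4}$ for all candidates. Let $\Theta_k^l=\sum_{t_k<t\le t_k'}F_l^j(c_{t_k}\Delta S_t/\hat u_k)$.

\begin{prop}\label{P:block}
We have $\PP(\T\setminus\Omega_k)\le CHm$, and $\sup_{\beta\in\mathcal B}(|G_k^l|+|\partial_\beta G_k^l|)\le Cm^2$ on $\T$. On $\Omega_k$,
\begin{align}
\E_{t_k}G_k^l(\alpha)&=C_k^l+o(H/r_n),\label{E:b1}\\
\E_{t_k}\big(G_k^l(\alpha)-\Theta_k^l\big)^2&=o(H/r_n^2),\label{E:b2}\\
\E_{t_k}\sup_{\beta\in\mathcal B}|\partial_\beta G_k^l(\beta)|&=o(H/r_n^2).\label{E:b3}
\end{align}
\end{prop}

\section{Proofs}\label{S:proof}

\subsection{LAMN Property}

\subsubsection{Proof of Proposition \ref{P:CLT}}

A linear combination of variables \eqref{E:M} is the terminal value of a martingale $M^n=\int\!\!\int\chi_n\,d\tilde N$. We substitute $x=u_ny$, and use $r_n^2u_n^{-\alpha}=1$ and the bounded convergence $\tau(u_ny)\to1$. This shows that $\langle M^n\rangle_t$ converges to the announced variance, computed on $[0,t]$, and that $\E\int\!\!\int|\chi_n|^3\tau s_\alpha\,dx\,dt=O(r_n)$.

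If $M'$ is a bounded martingale, then $\langle M^n,M'\rangle_t=\int_0^t\!\int\chi_n\chi'\tau s_\alpha\,dx\,ds$ for a predictable $\chi'\in L^2(\PP\otimes ds\otimes\tau s_\alpha dx)$. In this space $(\chi_n)$ is bounded, $\chi_n{\bf 1}_{|x|>\eta}\to0$ for every $\eta>0$, and $\chi'{\bf 1}_{|x|\le\eta}\to0$ as $\eta\to0$. Hence $\langle M^n,M'\rangle_t\to0$ in $L^1$. Convergence of the brackets, the Lyapunov condition and asymptotic orthogonality to all bounded martingales imply the stable convergence (\cite{JS}, Theorem IX.7.3).

\subsubsection{Proof of Proposition \ref{P:dom}}

The L\'evy density of $\delta_n(z)L^{\alpha_n}$ is $\tau(x/\delta_n(z))s_n^z(x)$, where
$$
s_n^z(x)=c_{\alpha_n}\delta_n(z)^{\alpha_n}|x|^{-1-\alpha_n}=s_\alpha(x)e^{\xi_n(z,x)} .
$$
By \eqref{E:alt}, uniformly in $(z,x)$,
\begin{equation}\label{E:xi}
\xi_n(z,x)=r_n\Big[g(z)+h\kappa_1(z)+\frac h\alpha-h_n\ln\frac{c^1(z)|x|}{u_n\omega(z)}+o(1)\Big].
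\end{equation}
We fix $\epsilon\in(0,1)$, and separate small, intermediate and large jumps at the levels
$$
x^-=u_n\ln(n)^{-4/(2-\alpha)},\qquad x^+(z)=(1-\epsilon)u_n\omega(z)/c^1(z).
$$

We cut time into intervals of length $D$; the last one may end after time $1$. A family $(\nu^z)$ of symmetric L\'evy densities defines a model as follows: on an interval that starts in state $z$, equation \eqref{E:SDE} is driven by a L\'evy process with L\'evy density $\nu^z$. Let $\mathbb Q_{n,\epsilon}$ be the model given by
$$
\nu_0^z(x)=\tau(x)s_\alpha(x)e^{\xi_n^+(z,x)},\qquad\xi_n^+(z,x)=\xi_n(z,x){\bf 1}_{|x|>x^+(z)} .
$$
It differs from $\PP$ only by a change of a finite jump intensity. Its density $\Lambda_{n,\epsilon}$ on $[0,1]$ is given by
$$
\ln\Lambda_{n,\epsilon}=\int_0^1\!\!\int\xi_n^+\,d\tilde N-\int_0^1\!\!\int\big(e^{\xi_n^+}-1-\xi_n^+\big)\tau s_\alpha\,dx\,dt,
$$
where $z$ is the state at the beginning of the current interval. By \eqref{E:xi}, the substitution $x=u_ny$ and the isometry, the difference between $\ln\Lambda_{n,\epsilon}$ and the expansion \eqref{E:Lambda} tends to $0$ in probability when $n\to\infty$ and then $\epsilon\to0$.

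It is therefore enough to prove that, for each $\epsilon$, the total variation distance between the laws of $Y$ under $\PP_n$ and $\mathbb Q_{n,\epsilon}$ tends to $0$. We then take $\Lambda_n=\Lambda_{n,\epsilon_n}$ with $\epsilon_n\to0$ slowly. Replacing $\tau$ by $\tau{\bf 1}_{|x|\le R}$ changes both laws by at most $CR^{-\alpha/2}$, so we may assume that $\tau$ has bounded support. We pass from $\PP_n$ to $\mathbb Q_{n,\epsilon}$ in three steps.

\medskip\noindent
\underline{Small jumps.} We move the small jumps so that they have the same intensity as under $\PP$. Let $\zeta_n=-(\xi_n+\ln(\alpha/\alpha_n))/\alpha$. A comparison of tails shows that $x\mapsto xe^{\zeta_n(z,x)}$ transports $s_n^z$ to $s_\alpha$. Let $\varphi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
$$
\mathsf T_z(x)=x\exp\big(\varphi(|x|/x^-)\zeta_n(z,x)\big).
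$$
We have $|\xi_n|+|\zeta_n|\le Cr_n(\ln(n)+|\ln|x||)$ and $|x\partial_x\zeta_n|\le Cr_n$. So $x\mathsf T_z'/\mathsf T_z=1+O(r_n\ln n)$, and $\mathsf T_z$ is odd and increasing. The image $\tilde s^z$ of $s_n^z$ under $\mathsf T_z$ equals $s_\alpha$ for $|x|\le x^-/2$ and $s_n^z$ for $|x|\ge2x^-$, and
\begin{equation}\label{E:stilde}
\tilde s^z/s_\alpha=1+O(r_n\ln n)\quad\text{uniformly on bounded sets of }x.
\end{equation}
The cost of the transport is
$$
\int|\mathsf T_z(x)-x|^2s_n^z(x)dx\le Cr_n^2\ln(n)^2(x^-)^{2-\alpha}=C\ell_n/\ln(n).
$$

Consider the equation whose jumps are $c(Z_{t-})\mathsf T_z(\delta_n(z)\Delta L_t^{\alpha_n})$ on an interval that starts in state $z$. This is the equation of the model $\PP_n$ with an added martingale. The function $\delta_n$ is $Cr_n$-Lipschitz, and the mean square displacement of $Z$ within an interval is at most $CD$. So Lemma \ref{L:mart} applies with $\gamma_n=C(r_n^2D+\ell_n/\ln(n))=o(\ell_n)$. We may thus replace $\PP_n$ by the model given by
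$$
\nu_2^z(x)=\tau\big(\mathsf T_z^{-1}(x)/\delta_n(z)\big)\,\tilde s^z(x).
$$

In the two remaining steps we add to the data the values of $Z$ at the ends of the intervals. The successive vectors $\mathcal O$ then form a Markov chain with at most $1+1/D$ steps. Uniform bounds on the squared Hellinger distance between transition kernels add up along a chain. It is therefore sufficient to show that this squared distance, for the laws of $\mathcal O$, is $o(D)$ uniformly in $z$.

\medskip\noindent
\underline{The function $\tau$.} We replace $\nu_2^z$ by $\nu_1^z=\tau\tilde s^z$. The squared Hellinger distance between the two Poisson measures on $[0,D]$ is at most $D\int(\sqrt{\nu_2^z}-\sqrt{\nu_1^z})^2$. By {\bf H2} and \eqref{E:stilde}, the set $|x|\le\eta$ contributes at most $C\int_0^\eta x^{1-\alpha-Cr_n}dx$ to the integral, which is small with $\eta$. On $|x|>\eta$ the map $\mathsf T_z$ is the identity for $n$ large, and $\delta_n\to1$ uniformly. This part tends to $0$ by the continuity of dilations in $L^2$. The squared distance is thus $o(D)$.

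\medskip\noindent
\underline{Intermediate jumps.} The densities $\nu_1^z$ and $\nu_0^z$ coincide outside $\mathcal I=\{x^-/2<|x|\le x^+(z)\}$, and their ratio is $1+O(r_n\ln n)$ on $\mathcal I$. We work under $\nu_0^z$. The number $N_{\mathcal I}$ of jumps in $[0,D]\times\mathcal I$ is Poisson with mean
$$
\varpi\le CD(x^-)^{-\alpha}\le CDr_n^{-2}\ln(n)^C=n^{-(2-\alpha)/4+o(1)}.
$$
The likelihood ratio $\Lambda$ of the two Poisson measures satisfies
$$
|\Lambda-1|\le Cr_n\ln(n)\big(\varpi+{\bf 1}_{N_{\mathcal I}=1}+2^{N_{\mathcal I}}{\bf 1}_{N_{\mathcal I}\ge2}\big).
$$
With $\phi(\mathcal O)=\PP(N_{\mathcal I}=1|\mathcal O)$, the $\chi^2$ divergence between the two laws of $\mathcal O$ is therefore
\begin{equation}\label{E:chi}
\E\big[\E(\Lambda-1|\mathcal O)^2\big]\le Cr_n^2\ln(n)^2\big(\varpi^2+\E\phi^2\big).
\end{equation}

We apply Lemma \ref{L:hide}, with $L$ made of the jumps outside $\mathcal I$. From $e^{-\varpi}P^\circ\phi\le\E\phi=\varpi e^{-\varpi}$ we get $P^\circ\phi\le\varpi$. Given $N_{\mathcal I}=1$, the time of the jump is uniform on $[0,D]$. Hence
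$$
\E\phi^2=\E(\phi{\bf 1}_{N_{\mathcal I}=1})\le\varpi\big(2R\ell_n/D+n^{(2-\alpha)/4-\gamma}\varpi+n^{-\gamma}\big)\le C\varpi e^{-\sqrt{\ln n}} .
$$
So \eqref{E:chi} is at most $CD\ln(n)^Ce^{-\sqrt{\ln n}}=o(D)$. The $\chi^2$ divergence dominates the squared Hellinger distance, and the proposition is proved.

\subsection{Estimation}

\subsubsection{Proof of Proposition \ref{P:rec}}

\noindent
\underline{Reduction to the stable case.} On an extension of the space, we thin the jumps of $L^\alpha$ where $\tau>1$ and add independent jumps where $\tau<1$. This gives $L^\alpha=S+L'$, where $L'$ is a symmetric L\'evy process with L\'evy density $|\tau-1|s_\alpha$. This density integrates $|x|^{\alpha'}\wedge1$ for $\alpha'>(\alpha-1)_+$, and $\alpha-1<\alpha/2$. So $\int c_{s-}dL'_s$ can be included in $X'$. By the isometry, using the jumps of $S$ in \eqref{E:M} changes $M_n(w,F)$ by $o(1)$ in $L^2$. We may thus assume that the model belongs to $\mathcal C_j$ for all large $j$.

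\medskip\noindent
\underline{Fixed $j$.} Let $\hat w_k$ be any $\G_{t_k}$-measurable weights bounded by $1$. We claim that, uniformly over $\mathcal C_j$ and the weights,
\begin{equation}\label{E:fixedj}
r_n\sum_k\hat w_k\big(G_k^l(\alpha)-C_k^l\big)=r_n\sum_k\hat w_k{\bf 1}_{\Omega_k}\int_{t_k}^{t_k'}\!\!\int F_l^j\Big(\frac{c_{t_k}x}{\hat u_k}\Big)\tilde N(dt,dx)+o_\PP(1).
\end{equation}
By Lemma \ref{L:train} we may work on $\T$. By Proposition \ref{P:block}, the expected number of blocks for which $\T\setminus\Omega_k$ occurs is at most $Cm$. For such a block $|G_k^l(\alpha)|+C_k^l\le Cm^2$, because $\hat u_k^2\ge\ell_n/j$. These blocks contribute $O_\PP(r_nm^3)=o_\PP(1)$.

For the other blocks, let $\Xi_k={\bf 1}_{\Omega_k}(G_k^l(\alpha)-\Theta_k^l)$. The difference between the two sums in \eqref{E:fixedj} is
$$
r_n\sum_k\hat w_k(\Xi_k-\E_{t_k}\Xi_k)+r_n\sum_k\hat w_k{\bf 1}_{\Omega_k}\big(\E_{t_k}G_k^l(\alpha)-C_k^l\big).
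$$
There are at most $1/H$ blocks. The first sum has orthogonal terms and tends to $0$ in $L^2$ by \eqref{E:b2}. The second tends to $0$ by \eqref{E:b1}. This proves \eqref{E:fixedj}. In the same way, \eqref{E:b3} gives \eqref{E:rec3} uniformly over $\mathcal C_j$. Finally, \eqref{E:Riem} gives on $\Omega_k$
\begin{equation}\label{E:vk}
\frac{\hat v_k}{\ell_n}=\min_{(\psi,\theta)}\Big(\sigma_{t_k}^2\theta\int K^2+\frac{\Var\psi(\varepsilon)}{\theta\,(\E\psi'(\varepsilon))^2}\int K'^2\Big)+o(1).
\end{equation}

\medskip\noindent
\underline{Choice of $j_n$.} Let $\epsilon(j,n)$ be the supremum, over $\mathcal C_j$, the blocks and the weights, of the following quantities: $\PP(\T^c)$, $n^{1/4}\PP(\T\setminus\Omega_k)$, the error in \eqref{E:vk}, and $\E(|R|\wedge1)$ for the remainders $R$ in \eqref{E:fixedj} and \eqref{E:rec3}. For each $j$ we have $\epsilon(j,n)\to0$. We choose $j_n\to\infty$ such that $j_n=O(\ln\ln n)$ and $\epsilon(j_n,n)\to0$. This choice does not depend on the model. From now on $j=j_n$ and the model is fixed, so that $m\to\infty$ and $H\to0$.

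\medskip\noindent
\underline{Conclusion.} Since $\E\psi'(\varepsilon)=-\int\psi q'$ and $\int q'=0$, the Cauchy--Schwarz inequality gives $\Var\psi(\varepsilon)/(\E\psi'(\varepsilon))^2\ge1/J$. The sequence $(\psi_l)$ is dense in $L^2(q)$. When $\psi_l$ approaches $-q'/q$, this ratio tends to $1/J$ and $\E\psi_l'(\varepsilon)$ tends to $J>0$. Any fixed $\psi_l$ with $\E\psi_l'(\varepsilon)>0$ gives a candidate on $\T$ for $n$ large. Moreover $\int K^2$ and $\int K'^2$ tend to $1$. The minimum in \eqref{E:vk} is therefore $2\sigma_{t_k}/\sqrt J+o(1)$. Since $A_n^2/\ln(n)\to1-\alpha/2$ on $\T$,
\begin{equation}\label{E:uk}
\hat u_k/(u_n\omega_{t_k})\to1\quad\text{uniformly on }\Omega_k .
\end{equation}

The intervals $(t_k,t_k']$ cover $[0,1]$ up to a set of length $o(1)$. By the isometry and scaling, the squared $L^2$ distance between the right-hand sum in \eqref{E:fixedj} and $M_n(w,F_l)$ is
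$$
o(1)+\E\sum_k\int_{t_k}^{t_k'}\Big\|\hat w_k{\bf 1}_{\Omega_k}F_l^j\Big(\frac{c_{t_k}u_n}{\hat u_k}\,\cdot\Big)-w_tF_l\Big(\frac{c_t}{\omega_t}\,\cdot\Big)\Big\|^2_{L^2(s_\alpha)}dt .
$$
The integrand is bounded. It tends to $0$ in measure by \eqref{E:uk}, the convergence $F_l^j\to F_l$, the continuity of dilations, and the convergence of $(\hat w_k-w_t,c_{t_k}-c_t,\omega_{t_k}-\omega_t)$ to $0$ in probability. This proves \eqref{E:rec1}.

Similarly, $r_n^2\sum_k\hat w_kC_k^l$ converges to the limit in \eqref{E:rec2}. Here the events $\T\setminus\Omega_k$ are negligible, because they have probability $o(n^{-1/4})$ and $r_n^2\hat u_k^{-\alpha}\le j\ln(n)$. Together with \eqref{E:rec1}, this gives \eqref{E:rec2}.

\subsubsection{Proof of Theorem \ref{Th:est}}

Since $C_k^0=\alpha C_k^1$, Proposition \ref{P:rec} gives
$$
r_n\Psi_n(\alpha)=\alpha M_n(1,F_*)+o_\PP(1),\qquad\sup_{\beta\in\mathcal B}\big|r_n^2\Psi_n'(\beta)+\alpha I_*\big|=o_\PP(1).
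$$
For $n$ large, $\mathcal B$ contains a fixed neighborhood of $\alpha$. So, with probability tending to $1$, $\Psi_n$ is decreasing and has exactly one zero. The mean value theorem gives the expansion of $\hat\alpha_n$, and Proposition \ref{P:CLT} gives its stable limit. By \eqref{E:rec2} and \eqref{E:rec3}, $r_n^2\hat N_n\to\alpha^2I_*$ in probability, which yields the studentized version.

In the model \eqref{E:SDE}, let $h_n\to h$. By Theorem \ref{Th:LF} and Le Cam's third lemma, $(M_n(1,F_*),I_*)$, replaced by their approximations by functions of $Y$, converge in law under $\PP_{n,h_n}$ to $(I_*h+I_*^{1/2}\NN,I_*)$. By contiguity, $r_n^{-1}(\hat\alpha_n-\alpha)-h_n\Rightarrow I_*^{-1/2}\NN$ under $\PP_{n,h_n}$. This is the regularity. Since it holds for every convergent sequence $(h_n)$, it gives equality in \eqref{E:minimax}.

\subsection{Coupling}

\subsubsection{Proof of Lemma \ref{L:mart}}

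Let $Z$ solve the perturbed equation, and let $Z'$ solve
$$
dZ_t'=b(Z_t')dt+a(Z_t')dB_t+c(Z_{t-}')dL_t+\sqrt n\,(Z_t-Z_t')dt,\qquad Z_0'=Z_0 .
$$
By It\^o's formula, $\varphi(t)=\E|Z_t-Z_t'|^2$ satisfies $\varphi'\le(C-2\sqrt n)\varphi+2\gamma_n$. Hence $n\sup\varphi\le C\sqrt n\gamma_n\to0$.

We have $\int(\sqrt{q(\cdot+y)}-\sqrt q)^2\le Jy^2/4$. So, given $\F$, the squared Hellinger distance between the noisy samples of $Z$ and of $Z'$ is at most $\frac J4\sum_i|Z_{i/n}-Z'_{i/n}|^2$, whose mean tends to $0$.

On the other hand, $Z'$ solves the unperturbed equation driven by $B+\int\Gamma_tdt$, where $\Gamma=\sqrt n\,a(Z')^{-1}(Z-Z')$ and $\E\int_0^1|\Gamma_t|^2dt\to0$. We stop $\Gamma$ when $\int|\Gamma|^2$ reaches $1$, which happens with probability $o(1)$. The Girsanov density of the stopped drift tends to $1$ in $L^1$, and the change of measure does not affect $L$. So the law of $Z'$ is within $o(1)$ in total variation of the law of the unperturbed solution.

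\subsubsection{Proof of Lemma \ref{L:hide}}

Let $Z$ be driven by $L+x{\bf 1}_{[t,\infty)}$. We set $\sigma=\sigma(z)$, $y=xc^1(z)$ and $\mathcal L=\frac{2-\alpha}4\ln(n)$.

\medskip\noindent
\underline{The profile.} Let $K$ be the kernel of Section \ref{S:est}, with $j$ so large that $\int K^2$ and $\int K'^2$ are at most $1+\epsilon/2$. Let $\theta=1/(\sigma\sqrt J)$ and ${\bf e}=a(z)a^1(z)^T/\sigma^2$. The first coordinate of ${\bf e}$ is $1$, and $|a(z)^{-1}{\bf e}|=1/\sigma$. With $\operatorname{sgn}(0)=1$, we set for $0\le s\le D$
$$
\chi_s=\frac y2\operatorname{sgn}(s-t)K\Big(\frac{s-t}{\theta\ell_n}\Big){\bf e}+\big(xc(z)-y{\bf e}\big)\Big({\bf 1}_{s\ge t}-\frac sD\Big).
$$
The function $\chi$ jumps by $xc(z)$ at $t$, and is otherwise absolutely continuous with derivative $\dot\chi$. The first coordinate of its second term is zero. If $R$ is large enough, then $\chi_0=0$ and $|\chi_s|\le C|x|(D-s)/\ell_n$.

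\medskip\noindent
\underline{The coupling.} Set $Z_s'=Z_s-\chi_s-(D-s)U_s$, where $U_0=0$ and
\begin{align*}
(D-s)\,dU_s={}&(b(Z_s)-b(Z_s'))ds+(a(Z_s)-a(Z_s'))dB_s+(c(Z_{s-})-c(Z'_{s-}))dL_s\\
&+x\,(c(Z_{t-})-c(z))\,d{\bf 1}_{s\ge t}.
\end{align*}
After division by $D-s$, the first three coefficients are Lipschitz in $U$ and bounded by $C(|U|+|x|/\ell_n)$. So $U$ is well defined on $[0,D]$. We have $\E\sup_{s\le D}|Z_s-z|^2\le CD$ and $D-t\ge\ell_n$, so Gronwall's lemma gives
$$
\E\sup_{s\le D}|U_s|^2\le CDx^2/\ell_n^2\le n^{o(1)} .
$$
By construction $Z'_D=Z_D$. Moreover $Z'$ solves the equation without the added jump, driven by $L$ and by $B+\int\Gamma_sds$, where $\Gamma=a(Z')^{-1}(U-\dot\chi)$.

The event $\Omega'=\{\sup|U|\le n^{1/8},\ \sup|Z-z|\le n^{-1/8}\}$ has probability at least $1-n^{-1/4+o(1)}$. Let $d_i$ be the first coordinate of $Z_{i/n}-Z'_{i/n}$. On $\Omega'$, the quantities $\sup|Z'-z|$, $\int_0^D|U|^2$, $\sum_iD^2|U_{i/n}|^2$ and $x^2/D$ tend to $0$. Hence, on $\Omega'$, we have $\max|d_i|\le n^{-1/5}$ and
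$$
\int_0^D|\Gamma_s|^2ds\le\frac{y^2\int K'^2}{4\sigma^2\theta\ell_n}+o(\ln n),\qquad
J\sum_id_i^2\le\frac{Jy^2\theta\int K^2}{4\ell_n}+o(\ln n).
$$
By the choice of $\theta$ and the assumption on $x$,
$$
\frac{y^2}{4\sigma^2\theta\ell_n}=\frac{Jy^2\theta}{4\ell_n}=\frac{y^2\sqrt J}{4\sigma\ell_n}\le(1-\epsilon)^2\mathcal L .
$$
For $n$ large, both $\int|\Gamma|^2$ and $J\sum d_i^2$ are thus at most $\mathcal E=(1-\epsilon)(1-\epsilon/4)\mathcal L$ on $\Omega'$.

We set $\Upsilon_i=q(\varepsilon_i+d_i)/q(\varepsilon_i)$ and
$$
\mathcal R=\exp\Big(-\int_0^D\Gamma_s^TdB_s-\frac12\int_0^D|\Gamma_s|^2ds\Big)\prod_{i\le nD}\Upsilon_i .
$$
The vector $\mathcal O$ is also the one obtained from $Z'$ with the errors $\varepsilon_i+d_i$. We first integrate in the noise and change variables. We then apply Girsanov's theorem to $\Gamma$, stopped when $\int|\Gamma|^2$ reaches $\mathcal E$. This gives
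\begin{equation}\label{E:gir}
\E\big(\phi(\mathcal O)\mathcal R{\bf 1}_{\Omega'}\big)\le P^\circ\phi .
\end{equation}

\medskip\noindent
\underline{A lower bound for $\mathcal R$.} By {\bf H3}(b), $q^{1/p}$ is absolutely continuous with derivative in $L^p$. So $\int|q^{1/p}(\cdot+d_i)-q^{1/p}|^p\le C|d_i|^p$. Fix $\eta\in(0,1/2)$. On the set $\{|q(\cdot+d_i)-q|>\eta q\}$, the integrand is at least $(q+q(\cdot+d_i))/C_\eta$. Both densities therefore give this set a mass at most $C_\eta|d_i|^p$. It follows that
$$
\PP(|\Upsilon_i-1|>\eta\,|\,\F)+\big|\E\big((\Upsilon_i-1){\bf 1}_{|\Upsilon_i-1|\le\eta}\,\big|\,\F\big)\big|\le C_\eta|d_i|^p .
$$
Let $r=\epsilon/2$. For $|\Upsilon-1|\le\eta$, Taylor's formula gives
$$
\Upsilon^{-r}\le1-r(\Upsilon-1)+2r(r+1)(1+C\eta)(\sqrt\Upsilon-1)^2 .
$$
Since $\E((\sqrt{\Upsilon_i}-1)^2|\F)\le Jd_i^2/4$, we obtain
$$
\E\big(\Upsilon_i^{-r}{\bf 1}_{|\Upsilon_i-1|\le\eta}\,\big|\,\F\big)\le\exp\Big(\frac{r(r+1)}2(1+C\eta)Jd_i^2+C_\eta|d_i|^p\Big).
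$$

On $\Omega'$ we have $\sum|d_i|^p\le Cn^{-(p-2)/5}\ln(n)$. So the complement of $\Omega''=\Omega'\cap\{\max|\Upsilon_i-1|\le\eta\}$ has a polynomially small probability. We integrate in the noise, and then use the supermartingale $\exp(r\int\Gamma^TdB-\frac{r^2}2\int|\Gamma|^2)$. For $\eta$ small and $n$ large,
$$
\E(\mathcal R^{-r}{\bf 1}_{\Omega''})\le\exp\Big(\frac{r(r+1)}2(2+C\eta)\mathcal E+o(1)\Big)\le\exp\big(r(r+1)(1-\epsilon)\mathcal L\big).
$$
By Markov's inequality, $\PP(\Omega'',\ \mathcal R<e^{-(1-\epsilon/4)\mathcal L})\le e^{-\epsilon^2\mathcal L/8}$. With \eqref{E:gir}, we conclude that
$$
P^{t,x}\phi\le e^{(1-\epsilon/4)\mathcal L}P^\circ\phi+e^{-\epsilon^2\mathcal L/8}+1-\PP(\Omega''),
$$
which proves the lemma.

\subsection{Pre-averaging}

\subsubsection{Proof of Lemma \ref{L:train}}

We have $\max_{i\le\lceil\sqrt n\rceil}|X_{i/n}-\bar Y|=O_\PP(\sqrt{\ell_n})$, and $\psi_l'$ is bounded and Lipschitz. So $\hat m_l-\E\psi_l'(\varepsilon)=O_\PP(\sqrt{\ell_n})$, which is enough because $e_n\to\infty$.

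For a group starting at time $s$, the difference between the two means is $c_s\int k_tdS_t+R$, where $k$ is a discretized triangular weight. We bound the continuous part of $X$ and the noise by their fourth moments. We bound $\int k_t(c_{t-}-c_s)dS_t$ by its second moment, after removing the jumps of $S$ larger than $1$, and we bound $X'$ by {\bf H4}. This gives
$$
\PP(|R|>n^{-1/8}/2\,|\,\G_s)\le C\ell_nn^{\alpha'/8}=o(\ell_nn^{\alpha/8}).
$$
By the tail behavior of the stable law, the conditional probability that the group is counted lies between two positive multiples of $\ell_nn^{\alpha/8}$. The compensator of $N_0$ is then of exact order $n^{\alpha/8}/\ln(n)$, and its mean bounds the variance of the martingale part. Hence $\tilde\alpha\to\alpha$ in probability, uniformly over $\mathcal C_j$.

\subsubsection{Proof of Lemma \ref{L:win}}

\noindent
\underline{Decomposition of $T_i$.} We show that, on an extension of the space,
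\begin{equation}\label{E:dec}
T_i=T^0+R'+R'',\qquad T^0=\sqrt{V(\sigma_s)}\,\NN_i+c_s\int K_{\lceil nt\rceil-i}\,dS_t,
\end{equation}
where $\NN_i$ is standard Gaussian and independent of $\G_s$ and of the increments of $S$ after $s$, and
\begin{equation}\label{E:R}
\E_sR'^2=o(\ell_nu_n^2),\qquad\E_s\big(|R''|/u_n\wedge1\big)=o(\lambda_nr_n).
\end{equation}
Note that $e_n^2\ell_n^2=o(\ell_nu_n^2)$. Summing by parts, $T_i=\sum_ld_l\tilde Y_l$ with $d_l=K_{l-i}-K_{l+1-i}$. These weights satisfy $|d_l|\le C\ell_n$, $\sum|d_l|\le2$ and $\sum d_l=0$. In particular, $T_i$ is a $C$-Lipschitz function of the path $X-X_s$ on the window, for the uniform norm.

We first remove from this path the increments of $X'$ and the jumps for which $|\Delta S|>\zeta=\sqrt{e_nu_n}$. The resulting error goes into $R''$, because
$$
\E_s\sum_{\text{window}}\big(|\Delta X_t'|/u_n\wedge1\big)\le C\ell_nu_n^{-\alpha'}=o(\lambda_nr_n),\qquad\ell_n\zeta^{-\alpha}=e_n^{-\alpha/2}\lambda_nr_n .
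$$
For the modified path, let $\eta_l=X_{l/n}-\bar Y_l$ and $\bar m=\E\psi'(\varepsilon)$. On $\T$ we have $|\bar m-1|\le C\sqrt{e_n\ell_n}$. By Taylor's formula,
\begin{equation}\label{E:tay}
\tilde Y_l=X_{l/n}+\psi(\varepsilon_l)+\eta_l\big(\psi'(\varepsilon_l)-\bar m\big)+(\bar m-1)\eta_l+O(\eta_l^2).
\end{equation}
We write $\eta_l=\eta_l'+\eta_l''$, where $\eta_l''$ is the contribution of the remaining jumps. Then
$$
\E_s\eta_l'^4\le Ce_n^2\ell_n^2,\qquad\E_s\eta_l''^2\le C\frac{\ell_n}{e_n}\zeta^{2-\alpha}=Cu_n\,e_n^{-\alpha/2}\lambda_nr_n .
$$
Hence $\sum|d_l|\eta_l'^2$ goes into $R'$ and $\sum|d_l|\eta_l''^2$ goes into $R''$. We also have $\E_s\eta_l^2\le Ce_n\ell_n$. The third terms in \eqref{E:tay} are orthogonal, so their weighted sum has second moment at most $Ce_n\ell_n^2$. For the fourth terms the bound is $Ce_n^2\ell_n^2$. Both go into $R'$.

We are left with $\int K_{\lceil nt\rceil-i}\,dX_t+\sum d_l\psi(\varepsilon_l)$. Dropping the drift and freezing $\sigma$ and $c$ at time $s$ costs $C\ell_n^2$ in mean square. We then restore the jumps of $S$ larger than $\zeta$, with an error that goes into $R''$. Finally, a sum of independent centered variables $\xi_l$ with total variance $v$ can be coupled with an $N(0,v)$ variable with mean square error at most $C\sum\E\xi_l^4/v$ (Rio \cite{Rio}; see also Bobkov \cite{Bob}, Theorem 1.1). We apply this to $\sum d_l\psi(\varepsilon_l)$. Since $\Var\psi(\varepsilon)\ge\bar m^2/J$, the mean square error is at most $C\ell_n^2$. This proves \eqref{E:dec} and \eqref{E:R}.

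\medskip\noindent
\underline{Moments.} Assertion (i) follows from \eqref{E:R} and the characteristic function of $T^0$.

In (ii) we have $u\asymp u_n$. By \eqref{E:tail} and the tail of the stable law, $\PP(|T^0|>(1-\epsilon_j)u\,|\,\G_s)\le C\lambda_n$. Since $f$ is bounded, Lipschitz and zero on $[-1,1]$,
$$
|f(T_i/u)-f(T^0/u)|\le C\Big(\frac{|R''|}u\wedge1+\frac{|R'|}u{\bf 1}_{|T^0|>(1-\epsilon_j)u}+\frac{R'^2}{u^2}\Big).
$$
By \eqref{E:R} and the Cauchy--Schwarz inequality, the conditional mean of the right-hand side is $o(\sqrt{\lambda_n\ell_n})=o(\lambda_nr_n)$. This gives \eqref{E:win1} and the first bound in \eqref{E:win2}. It also allows us to replace $T_i$ by $T^0$ in the second bound.

Replacing $c'$ by $c_s$ changes $\Pi_i$ by $o(\lambda_n)$ in mean square, so we take $c'=c_s$. The points $K_{\lceil nt\rceil-i}c_s\Delta S_t/u$ then form a Poisson process with intensity $ys_\alpha$, where $y=\Sigma(c_s)/u^\alpha\asymp\lambda_n$. Each of the three quantities
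$$
\E_s\Pi_i^2,\qquad\E_s\big(f(T^0/u)\Pi_i\big),\qquad\E_sf(T^0/u)^2
$$
equals $y\langle f^2\rangle_\alpha+o(\lambda_n)$. Indeed, the first is $y\langle f^2\rangle_\alpha+y^2\langle f\rangle_\alpha^2$. By Mecke's formula the second is $y\int f(x)\,\E_sf(x+T^0/u)\,s_\alpha(x)dx$, and $T^0/u\to0$ in probability. The third is the function $\Phi$ associated with $f^2$, at a point $(x,y)$ with $x\to0$; we expand it in $y$ and use $\Phi(x,0)=o(\lambda_n)$, which follows from \eqref{E:tail}. Expanding the square gives the second bound in \eqref{E:win2}.

\subsubsection{Proof of Proposition \ref{P:block}}

We work on $\T$ and drop the index $l$.

\medskip\noindent
\underline{The event $\Omega_k$.} By Lemma \ref{L:win}(i), the cosine attached to a window starting at $s$ in the definition of $\hat v$ has conditional mean
$$
\exp\big(-V(\sigma_{t_k})/(2\ell_n)\big)+O\big(|\sigma_s-\sigma_{t_k}|+\ell_n^{1-\alpha/2}+u_n\big).
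$$
The last two errors are $o(m^{-1/3})$. The average of $|\sigma_s-\sigma_{t_k}|$ over the $m$ windows exceeds $m^{-1/3}$ with probability at most $CHm^{2/3}$. By Azuma's inequality, the average of the centered cosines exceeds $m^{-1/3}$ in absolute value with probability at most $2e^{-m^{1/3}/8}$. Since $V\asymp\ell_n$ and there are at most $j^3$ candidates, $\PP(\T\setminus\Omega_k)\le CHm$.

\medskip\noindent
\underline{The correction factors.} We have $\partial_x^r\Phi(x,0)=2^{-r}\E f^{(2r)}(\sqrt x\,\NN)$. By \eqref{E:tail}, for each $r\ge0$,
\begin{equation}\label{E:Phi0}
\partial_x^r\Phi(x,0)=o(\lambda_n)\quad\text{if }|A_n^2x-1|\le Cm^{-1/4}.
\end{equation}
The inverse of \eqref{E:mu} is $x=A_n^{-2}(1+\varphi_1(\mu,\beta))$, $y=A_n^{-\beta}\varphi_2(\mu,\beta)$, where $\varphi_1$ and $\varphi_2$ are smooth, vanish at $\mu=0$ and do not depend on $n$. Recall that $\rho(0,0)=1$ for all $\beta$. For $|\mu|\le Cm^{-1/4}$, the functions $\rho-1$ and $\partial_\beta\rho$, and their derivatives in $\mu$ of any fixed order, are therefore $O(A_n^{-\beta}\ln A_n)$. By \eqref{E:Phi0}, the same holds for $\pi$ and $\partial_\beta\pi$ with the bound $o(\lambda_n)$. Since cosines are bounded,
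\begin{equation}\label{E:rhohat}
\sup_{\beta\in\mathcal B}\big(|\hat\rho_k-1|+|\partial_\beta\hat\rho_k|\big)=o(1),\qquad\sup_{\beta\in\mathcal B}\big(|\hat\pi_k|+|\partial_\beta\hat\pi_k|\big)=o(\lambda_n).
\end{equation}
This gives the bound $Cm^2$ of the statement.

From now on we work on $\Omega_k$, with $\beta=\alpha$. Let $(x_k,y_k)=(V(\sigma_{t_k})/\hat u_k^2,\Sigma(c_{t_k})/\hat u_k^\alpha)$. The coordinates \eqref{E:mu} of this point satisfy $|\mu|\le Cm^{-1/4}$. By Lemma \ref{L:win}(i), a factor $e^{\iota^2/2}\cos(\iota T^{(m+i)}/\sqrt{\hat v_k})-1$ whose window starts at $s$ has conditional mean
$$
\mu_\iota+O\big(u_n+|\sigma_s-\sigma_{t_k}|+|c_s-c_{t_k}|\big).
$$
By successive conditioning, the $\E_{t_k}$-mean of each product is the corresponding monomial up to $O(\sqrt H)$. The Taylor remainders are controlled by $|\mu|^{50j+1}\le Cn^{-1/4}\le C\sqrt H$. Hence
\begin{equation}\label{E:rhomean}
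\E_{t_k}\hat\rho_k=\rho(x_k,y_k)+O(\sqrt H),\qquad\E_{t_k}\hat\pi_k=\pi(x_k,y_k)+O(\lambda_n\sqrt H).
\end{equation}

\medskip\noindent
\underline{Proof of \eqref{E:b1} and \eqref{E:b3}.} Let $i\in I_k$, with window starting at $s$. Let $\mathcal M_i$ be the event $\{|\sigma_s-\sigma_{t_k}|+|c_s-c_{t_k}|>m^{-1/4}\}$. By \eqref{E:sizes},
$$
\PP(\mathcal M_i|\G_{t_k})\le CHm^{1/2}=o(\lambda_nr_n).
$$
Outside $\mathcal M_i$, Lemma \ref{L:win}(ii) applies with $v=\hat v_k$ and $c'=c_{t_k}$. In particular $\E_{t_k}|f(T_i/\hat u_k)|\le C\lambda_n$, and \eqref{E:b3} follows from \eqref{E:rhohat}.

For $x$ as in \eqref{E:Phi0} and $0\le y\le C\lambda_n$, we have $|\Phi|+|\partial_x\Phi|\le C\lambda_n$ and $|\partial_y\Phi|\le C$. So \eqref{E:win1} gives
$$
\E_sf(T_i/\hat u_k)=\Phi(x_k,y_k)+o(\lambda_nr_n)+O\big(\lambda_n|\sigma_s-\sigma_{t_k}|+\lambda_n|c_s-c_{t_k}|+{\bf 1}_{\mathcal M_i}\big).
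$$
The factor $\hat\rho_k$ is bounded and $\G_s$-measurable, and $\sqrt H=o(r_n)$. Using \eqref{E:rhomean} and then \eqref{E:debias},
$$
\E_{t_k}\big(\hat\rho_kf(T_i/\hat u_k)-\hat\pi_k\big)=(\rho\Phi-\pi)(x_k,y_k)+o(\lambda_nr_n)=y_k\langle f\rangle_\alpha+o(\lambda_nr_n).
$$
We average over $i$, multiply by $H/(\theta_k\ell_n)$, and use \eqref{E:Riem} and \eqref{E:ratio}. This gives \eqref{E:b1}.

\medskip\noindent
\underline{Proof of \eqref{E:b2}.} Note that $H/r_n^2\asymp m^2\lambda_n\to0$. Let $R_i=f(T_i/\hat u_k)-\Pi_i$. The variable $\Pi_i$ is a Poisson sum with $\E_s(|\Pi_i|+\Pi_i^2)\le C\lambda_n$. By \eqref{E:win2}, we have $\E_{t_k}R_i^2=o(\lambda_n)$ and $\E_s|R_i|\le C(\lambda_n+{\bf 1}_{\mathcal M_i})$. If $i'<i$ have disjoint windows, conditioning on $\G_s$ gives
$$
\E_{t_k}|R_{i'}R_i|\le C\lambda_n^2+C\sqrt{\lambda_nHm^{1/2}}\le C\lambda_n(\lambda_n+m^{5/4}r_n)=o(\lambda_n/m^2).
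$$
The proportion of pairs in $I_k^2$ with overlapping windows is $O(m^{-2})$. Since $H/\ell_n\asymp m^2$,
\begin{equation}\label{E:Ri}
\E_{t_k}\Big(\frac H{\theta_k\ell_n|I_k|}\sum_{i\in I_k}R_i\Big)^2=o(m^2\lambda_n).
\end{equation}

Next, we exchange the sums over windows and over jumps:
$$
\frac H{\theta_k\ell_n|I_k|}\sum_{i\in I_k}\Pi_i=\sum_{t_k<t\le t_k'}\tilde F\Big(t,\frac{c_{t_k}\Delta S_t}{\hat u_k}\Big),\qquad
\tilde F(t,x)=\frac{nH}{|I_k|}\,\frac1{\theta_k\sqrt n}\sum_{i\in I_k}f(xK_{\lceil nt\rceil-i}).
$$
The function $\tilde F$ is bounded and vanishes for $|x|\le1$. For $t$ outside a set of length $O(H/m)$ it is a Riemann sum for $F^j$, with $|\tilde F(t,x)-F^j(x)|\le C(1/m+\ell_n|x|)$. The second moment formula for Poisson sums shows that the last sum over $t$ differs from $\Theta_k$ by $o(m^2\lambda_n)+O(m^4\lambda_n^2)=o(m^2\lambda_n)$ in mean square. It also gives $\E_{t_k}\Theta_k^2\le Cm^2\lambda_n$. Together with \eqref{E:Ri} and \eqref{E:rhohat}, this proves \eqref{E:b2}.

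\end{document}
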